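# Twisted Elliptic Genera, Appell–Lerch Sums and Schur Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-string twisted elliptic blowup equations of rank-one 6d $(1,0)$ SCFTs in closed form. The solution is an Appell–Lerch sum over long roots with all gauge and flavor fugacities turned on. It holds for every tensor coefficient, including $n=1,2$, where the known recursion formula does not apply. From it we derive the spectral flow symmetry, the $\Gamma_1(N)$ transformation law and the pole structure that were previously inferred from series expansions. We then show that the twisted genera of $\mathfrak{su}(3)^{(2)}$, $\mathfrak{so}(8)^{(2)}$ and $E_6^{(2)}$ determine specializations of the Schur indices of the 4d $H_G$ theories. For the six untwisted pure gauge theories we construct the function $L_G$ conjectured by Del Zotto and Lockhart, and prove its relation to both the elliptic genus and the Schur index.

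## 1 Introduction

The BPS strings of 6d $(1,0)$ SCFTs [2] are among the few objects in these theories that can be counted exactly. When the gauge algebra has an outer automorphism, the theory can be put on a circle with a twist [3]. The strings are then counted by the twisted elliptic genera of Lee, Sun and Wang [1], who proposed blowup equations for them.

Let $n$ be the tensor coefficient. The existing approaches are as follows.

- **Blowup equations.** For $n\ge3$, three equations form a linear system, which gives the genus as a ratio of determinants [1, 4, 5, 6]. This is also the closed form discussed in the recent work [7]. It does not show that the remaining equations hold, or that the reduced one-string genus is independent of $\epsilon_-$. For $n=1,2$ the equations were solved in [1] order by order.
- **2d localization.** This applies to $\mathfrak{so}(2r+8)^{(2)}$ with $n=4$ and to pure $\mathfrak{su}(3)^{(2)}$ [8].
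- **Modular bootstrap and affine characters.** Here one fits an ansatz to expansion data [1, 9, 10, 11, 12]. The ansatz of [1] and the spectral flow symmetry were checked in this way.

Del Zotto and Lockhart [9] also noticed that, for the six pure gauge theories, one power series $L_G$ appears to generate both the one-string genus and the Schur index of the 4d theory $H_G$. We know of no proof of this conjecture. Whether it has a twisted analogue was left open in [1].

We observe that the one-string blowup equation is the residue theorem on the torus with coordinate $2\epsilon_+$. This leads to four results.

- A formula (3.3), valid for all $n$, which solves all one-string unity equations and is their unique solution.
- The spectral flow symmetry (4.1), (4.2), the $\Gamma_1(N)$ transformation law, and a two-term formula (4.4) for $\mathfrak{su}(2r)^{(2)}$ and $\mathfrak{su}(2r+1)^{(2)}$ with $n=2$.
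- Formulas (5.8) and (5.9) for the Schur index in terms of the twisted or untwisted genus.
- An explicit series (5.12) with the properties conjectured for $L_G$.

As in [1, 4], we take the blowup equations as the definition of the elliptic genus. Our results concern one string. We do not prove the positivity of the coefficients of $L_G$ observed in [9].

Several ingredients are known. Jacobi forms of negative index are recovered from their poles by Appell–Lerch sums [13], and this was used for E-strings in [14]. Sums over long roots for one instanton appear in [15]. Residue formulas in the Coulomb parameters are familiar in 4d, see [16].

Section 2 collects the group theory. Section 3 solves the blowup equations, and Section 4 studies the structure of the solution. Section 5 treats the Schur indices. Open problems are listed in Section 6.

We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $v=e(\epsilon_+)$ and $z=2\epsilon_+$. A sign $\pm$ in an argument denotes the product over both signs. The theta functions $\vartheta$, $\vartheta_s$ and $\Theta^{[a]}$ are defined in Appendix A.

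## 2 General theory

### 2.1 The theories

Let $G$ be the 6d gauge algebra, with dual Coxeter number $h^\vee$, and let $N$ be the order of the twist. The invariant subalgebra $\mathring G$ has Cartan subalgebra $\mathfrak h$, Weyl group $W$, coroot lattice $Q^\vee$ and dual Coxeter number $\mathring h$. Its long roots form the set $\Delta_l$ and have norm 2. For $m\in\mathfrak h$ put $m_\beta=\beta\cdot m$.

We treat the twisted theories below. They are those with unity equations in [1] in which the twist acts on the gauge algebra. Subscripts are KK charges, and gauge singlets are omitted.

| $G$ | $N$ | $\mathring G$ | $n$ | matter |
|---|---|---|---|---|
| $\mathfrak{su}(3)^{(2)}$ | 4 | $C_1$ | 1, 3 | $(9-3n)(\mathbf F_0+\mathbf F_{1/2})$ |
| $\mathfrak{su}(2r+1)^{(2)}$ | 4 | $C_r$ | 2 | $(2r+1)(\mathbf F_0+\mathbf F_{1/2})$ |
| $\mathfrak{su}(2r)^{(2)},\ r\ge2$ | 2 | $C_r$ | 2 | $2r(\mathbf F_0+\mathbf F_{1/2})$ |
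| $\mathfrak{su}(4)^{(2)}$ | 2 | $C_2$ | 1 | $6(\mathbf F_0+\mathbf F_{1/2})+\mathbf 5_0$ |
| $\mathfrak{so}(8)^{(2)}$ | 2 | $B_3$ | 1, 2, 3 | $(4-n)(\mathbf V_0+\mathbf S_0+\mathbf S_{1/2})$ |
| $\mathfrak{so}(10)^{(2)}$ | 2 | $B_4$ | 2 | $4\mathbf V_0+\mathbf S_0+\mathbf S_{1/2}$ |
| $\mathfrak{so}(2r+8)^{(2)},\ r\ge0$ | 2 | $B_{r+3}$ | 4 | $2r\mathbf V_0$ |
| $\mathfrak{so}(8)^{(3)}$ | 3 | $G_2$ | 1, 2, 3, 4 | $(4-n)(\mathbf 7_0+\mathbf 7_{1/3}+\mathbf 7_{2/3})$ |
| $E_6^{(2)}$ | 2 | $F_4$ | 2, 4, 6 | $(3-\frac n2)(\mathbf{26}_0+\mathbf{26}_{1/2})$ |

We also include the untwisted pure theories $G=\mathfrak{su}(3),\mathfrak{so}(8),F_4,E_6,E_7,E_8$, with $n=3,4,5,6,8,12$.

One copy of a representation, taken with all its KK charges, is a flavor $f$ with mass $m_f$. The flavor Weyl group permutes like flavors and changes the signs of masses. For fundamentals of $C_r$ the number of sign changes is even.

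Let $V$ be the set of pairs $(\beta,s)$ formed by a nonzero weight of the vector multiplet and its KK charge $s\in[0,1)$. All roots of $\mathring G$ occur with $s=0$. In the twisted theories the short roots also occur with $s=\frac12$, or with $s=\frac13,\frac23$ if $N=3$. For $N=4$ the weights of $\mathbf F$ occur with $s=\frac14,\frac34$. Define the set $H$ of triples $(w,s,f)$ in the same way for the hypermultiplets.

Let $\Lambda=Q^\vee$ in the untwisted case. In the twisted case let $\Lambda$ be the lattice spanned by the weights in $V$. Inspection of the table gives three facts.

1. The charges of a given weight and flavor form a coset of $\frac1p\mathbb Z/\mathbb Z$ for some $p$. This coset is stable under $s\to-s$, and the weight pairs with $\Lambda$ into $\frac1p\mathbb Z$.
2. $\Lambda\cdot Q^\vee\subset\mathbb Z$.
3. If $(\beta,s)\in V$ and $t\in-s+\mathbb Z$, then $\beta^\vee\in Q^\vee$, $t\beta^\vee\in\Lambda$ and $2t/\beta^2\in\mathbb Z$.

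### 2.2 The one-loop block

For $\alpha\in\Delta_l$, let $V_\alpha\subset V$ and $H_\alpha\subset H$ consist of the elements whose weight has product 1 with $\alpha$. Only $\pm\alpha$ have a product of absolute value greater than 1. The map $w\to\alpha-w$ preserves both sets, so the weights of a given charge and flavor average to $\alpha/2$.

The set $V_\alpha$ has $2h^\vee-4$ elements, of which $2\mathring h-4$ have $s=0$. Let $I=|H_\alpha|$, and let $I_0$ count the elements of $H_\alpha$ with $s=0$. Each flavor contributes an even number to $I$. It also contributes an even number to $I_0$, unless it is a fundamental of $C_r$.

The 6d anomaly cancellation conditions (see [5]), restricted to $x\in\mathfrak h$, read
$$\sum_V(\beta\cdot x)^2-\sum_H(w\cdot x)^2=6(n-2)x^2,\qquad \sum_V(\beta\cdot x)^4-\sum_H(w\cdot x)^4=3n(x^2)^2 .$$
Put $x=t\alpha+y$ with $y\perp\alpha$ and compare coefficients of $t^2$. The first condition gives $|V_\alpha|-I=6n-16$. The second gives $\sum_{V_\alpha}(\beta\cdot y)^2-\sum_{H_\alpha}(w\cdot y)^2=ny^2$. Together they imply
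$$(\alpha\cdot x)^2+\sum_{V_\alpha}(\beta\cdot x)^2-\sum_{H_\alpha}(w\cdot x)^2=nx^2+(n-3)(\alpha\cdot x)^2 .\tag{2.1}$$

We will use the constants
$$\kappa=h^\vee-n=2(n-3)+\tfrac I2,\qquad \nu=\mathring h-\tfrac{I_0}2,\qquad \omega=e\big(\tfrac{\nu-1}2\big).\tag{2.2}$$
One has $\kappa>0$, except for pure $\mathfrak{su}(3)$ and pure $\mathfrak{su}(3)^{(2)}$, where $\kappa=0$. If $\mathring G=C_r$ and $\kappa>0$, we also allow $\nu\to\nu-1$, that is $\omega\to-\omega$. This is the other $\theta$ angle.

Put $\mu_f=m_f+\epsilon_+$ and $K=\frac12\sum_{H_\alpha}\mu_f$. The one-loop block and its multiplier are
$$r_\alpha=\frac{\prod_{H_\alpha}\vartheta_s(m_w+\mu_f)}{\vartheta(m_\alpha)\prod_{V_\alpha}\vartheta_s(m_\beta)},\qquad J_{k,l}(z)=\omega^{-l}(-1)^{(n-1)k}\,e\Big((n-3)\big(kz+\tfrac{k^2\tau}2\big)+kK\Big).$$
Define the translation operators
$$T_\gamma f(m)=e\big(-n\gamma\cdot m-\tfrac n2\tau\gamma^2\big)f(m+\tau\gamma).$$
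Then, at fixed $\mu_f$,
$$T_\gamma r_\alpha(m+\gamma')=J_{-\alpha\cdot\gamma,\,-\alpha\cdot\gamma'}(-m_\alpha)\,r_\alpha(m),\qquad\gamma\in\Lambda,\ \gamma'\in Q^\vee.\tag{2.3}$$

For the shift by $\tau\gamma$, apply (A.3) to each weight. The exponentials add up by (2.1). The signs multiply to $(-1)^{(1+(|V_\alpha|-I)/2)\,\alpha\cdot\gamma}=(-1)^{(n-1)\alpha\cdot\gamma}$.

For the shift by $\gamma'$, the factors with $s\neq0$ are invariant in total, and those with $s=0$ give $\omega^{\alpha\cdot\gamma'}$. For $C_r$ the integer $\alpha\cdot\gamma'$ is even, so both $\theta$ angles satisfy (2.3).

### 2.3 Rigidity

We call a function on $\mathfrak h$ *elliptic of level $-n$* if it is $Q^\vee$-periodic and fixed by $T_\gamma$ for all $\gamma\in\Lambda$.

*A holomorphic function of this kind vanishes.* Indeed, $|f|\exp(\pi n|\mathrm{Im}\,m|^2/\mathrm{Im}\,\tau)$ is periodic and hence bounded. So $f$ is bounded and tends to zero in imaginary directions, and Liouville's theorem applies. Two elliptic functions of level $-n$ with the same polar parts therefore coincide. We refer to this as *rigidity*.

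## 3 Twisted elliptic blowup equations

### 3.1 The equations and their solution

Write the one-string genus as
$$\mathbb E_1=\frac{\eta^2}{\theta_1(\epsilon_1)\theta_1(\epsilon_2)}\,E(m,m_F,\epsilon_+).$$
Let $F(z)$ denote $E$ regarded as a function of $z$ at fixed $m$ and $\mu_f$.

Take the unity equation of [1] at one string, with flavor flux $\lambda_F=(\frac12,\dots,\frac12)$. The $\mu_f$ are the same in all its terms. Put $\epsilon=\epsilon_1+\epsilon_2$ and $\Theta(z)=\Theta^{[a]}(K-2\epsilon+nz)$. The constant $y$ of [1] equals $n-2+I/4$, so the equation becomes
$$\begin{aligned}&\frac{\Theta(\epsilon)F(\epsilon)}{\vartheta(\epsilon_1)\vartheta(\epsilon_2)}+\frac{\Theta(\epsilon_1)F(\epsilon_1)}{\vartheta(\epsilon_1-\epsilon_2)\vartheta(-\epsilon_2)}+\frac{\Theta(\epsilon_2)F(\epsilon_2)}{\vartheta(\epsilon_2-\epsilon_1)\vartheta(-\epsilon_1)}\\&\qquad+\sum_{\alpha\in\Delta_l}\frac{\Theta(-m_\alpha)\,r_\alpha}{\vartheta(m_\alpha+\epsilon_1)\vartheta(m_\alpha+\epsilon_2)\vartheta(m_\alpha+\epsilon)}=0 .\end{aligned}\tag{3.1}$$
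There is one equation for each of the $n$ characteristics with $2na\equiv\nu\pmod 2$.

Two conventions enter (3.1). We use $\vartheta_s$ in place of $\theta_1^{[s]}/\eta$, which changes $E$ by a constant phase. We also read the argument on the right side of the general equation in [1] with $y\epsilon$, as in the worked example there.

For integers $k,l$ put $z_{\alpha,k,l}=m_\alpha+l+k\tau$ and
$$R_{\alpha,k,l}=\omega^l(-1)^{(n-1)k}q^{\kappa k^2/4}e\big(\tfrac{\kappa k}2m_\alpha\big)\,\frac{\prod_{H_\alpha}\vartheta_{s-k/2}\big(m_w+m_f-\frac{m_\alpha+l}2\big)}{\vartheta(m_\alpha)\prod_{V_\alpha}\vartheta_s(m_\beta)} .\tag{3.2}$$
Our main formula is
$$\boxed{E=\frac1{2\eta^2}\sum_{\alpha\in\Delta_l}\ \sum_{k\in\mathbb Z}\ \sum_{l=0,1}\frac{R_{\alpha,k,l}}{1-(-1)^l\,v\,q^{k/2}e(m_\alpha/2)} .}\tag{3.3}$$
For $\kappa=0$ the sum over $k$ is taken last.

*For every theory of Section 2.1, the function (3.3) solves all $n$ equations (3.1) and is invariant under the flavor Weyl group. It is the only meromorphic function with these properties, except for untwisted $\mathfrak{su}(3)$. In that case it is the only solution that is elliptic of level $-3$ and has no poles other than at $z=-z_{\alpha,k,l}$.*

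Flavor Weyl invariance then gives the equations for every flux in the orbit of $\lambda_F$. For $n\geq3$, any three of the equations with nonzero determinant have a unique solution. The determinant formula of [1] therefore equals (3.3). In particular it does not depend on $\epsilon_-$ or on the three characteristics chosen.

### 3.2 Derivation

**Convergence.** For $\kappa>0$ the series converges because of the factor $q^{\kappa k^2/4}$. For pure $\mathfrak{su}(3)^{(2)}$ one has $\omega=-1$, and the terms decay geometrically once $l$ is summed.

For $\mathfrak{su}(3)$, the block $r_\alpha$ takes one value on three roots with zero sum, and the opposite value on their negatives. Hence $\sum r_\alpha=0$ and $\sum r_\alpha\alpha=0$. The first identity gives convergence. The second allows the shift $k\to k+\alpha\cdot\gamma$ used below.

**Ellipticity in $m$.** Shift each hypermultiplet factor by $k\tau/2$ using (A.2), and use (2.2). This gives
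$$R_{\alpha,k,l}=J_{-k,-l}(-m_\alpha)\,r_\alpha\Big|_{\mu_f=m_f-z_{\alpha,k,l}/2}.\tag{3.4}$$
Since $\omega^2=(-1)^{I_0}$ and $I$ is even, $R_{\alpha,k,l}$ depends only on $l$ modulo 2. The multiplier is a cocycle:
$$J_{k,l}(z+l'+k'\tau)J_{k',l'}(z)=J_{k+k',l+l'}(z).$$
So by (2.3), translation by $\tau\gamma+\gamma'$ permutes the terms of (3.3) according to
$$(k,l)\to(k+\alpha\cdot\gamma,\ l+\alpha\cdot\gamma').\tag{3.5}$$
Thus $E$ is elliptic of level $-n$. It is also manifestly $W$-invariant.

**Cancellation of spurious poles.** Individual terms have simple poles on the hyperplanes $m_\beta=j+t\tau$, where $(\beta,s)\in V$, $j\in\mathbb Z$ and $t\in-s+\mathbb Z$. Such a hyperplane is fixed by the reflection $m\to s_\beta m+(j+t\tau)\beta^\vee$.

By fact 3, $E$ is invariant under this reflection up to its level $-n$ multiplier. On the hyperplane the multiplier is $e(-2ntj/\beta^2)=1$. A simple pole would change sign under the reflection, so its residue is zero.

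The only poles of $E$ are therefore
$$E\simeq-\frac{R_{\alpha,k,l}}{\vartheta'(0)\,(z+z_{\alpha,k,l})}.\tag{3.6}$$

**Quasi-periodicity in $z$.** By (3.4) and (3.6), the two sides of
$$F(z+l+k\tau)=J_{k,l}(z)F(z)\tag{3.7}$$
have the same polar parts. For generic $z$ both are elliptic of level $-n$ in $m$. Rigidity proves (3.7).

**The residue theorem.** Consider
$$\frac{\Theta(z)F(z)}{\vartheta(z-\epsilon_1)\vartheta(z-\epsilon_2)\vartheta(z-\epsilon)} .$$
Under $z\to z+1$ it is multiplied by $-e(na)\omega^{-1}$, which is 1 by the condition on $a$. Under $z\to z+\tau$ the three multipliers are

- $(-1)^ne\big(-nz-\frac{n\tau}2-K+2\epsilon\big)$ from $\Theta$,
- $J_{1,0}(z)$ from $F$,
- $-e\big(3z+\frac{3\tau}2-2\epsilon\big)$ from the denominator.

Their product is 1, so the function is elliptic in $z$. Its poles are at $\epsilon$, $\epsilon_1$, $\epsilon_2$ and $-m_\alpha$. Its residues, multiplied by $\vartheta'(0)$, are exactly the terms of (3.1). Their sum is zero, which proves (3.1).

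**Flavor symmetry.** Permutation invariance is manifest. To change the sign of one mass $m_f$, use $w\to\alpha-w$ and (A.2). One finds
$$R_{\alpha,k,l}\to(-1)^{(l+1)I_{0,f}}R_{\alpha,k,l},\tag{3.8}$$
where $I_{0,f}$ is the contribution of $f$ to $I_0$. This number is even except for fundamentals of $C_r$, whose signs are changed in pairs.

### 3.3 Uniqueness

The difference $f$ of two solutions obeys
$$\Theta(\epsilon)f(\epsilon)\vartheta(\epsilon_1-\epsilon_2)=\Theta(\epsilon_1)f(\epsilon_1)\vartheta(\epsilon_1)-\Theta(\epsilon_2)f(\epsilon_2)\vartheta(\epsilon_2).$$
Fix generic $m$ and $\mu_f$. A pole of $f$ at $z_0$ would give a pole along $\epsilon=z_0$ on the left side only. The factor $\Theta(\epsilon)$ cannot cancel it for every $a$: for $n\ge2$ the $\Theta^{[a]}$ have no common zero, and for $n=1$ the parameter $K$ is generic. So $f$ is entire in $z$.

Now set $\epsilon_2=1$ and $\epsilon_2=\tau$. The last term drops out, and what remains says that $f$ satisfies (3.7). Hence $f$ is a holomorphic section of a line bundle of degree $3-n$ on the $z$-torus.

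For $n\geq4$ this forces $f=0$. For $n=3$ the bundle is nontrivial if there is matter or if $\omega=-1$, and again $f=0$. For untwisted $\mathfrak{su}(3)$, $f$ is independent of $z$, and rigidity gives the stated result.

For $n=1,2$ we use the flavor Weyl group. Let $\lambda$ run over the orbit of $\lambda_F$. This orbit has $\mathcal N$ elements, which sum to zero. For each $\lambda$, the function $f$ is holomorphic and quasi-periodic along generic lines $m_F+z\lambda=\text{const}$.

The polar set of $f$ is thus invariant along all these directions, and hence along their average. So $f$ is entire in $z$ at fixed generic $m_F$. Composing the $\mathcal N$ translations and using $n-3+I/4=\kappa/2$, we get at fixed $m_F$
$$f(z+\mathcal N)=\omega^{-\mathcal N}f(z),\qquad f(z+\mathcal N\tau)=\text{const}\cdot e(\mathcal N\kappa z/2)f(z).$$
A nonzero $f$ would have $-\mathcal N^2\kappa/2$ zeros per period cell. Since $\kappa>0$, we conclude that $f=0$.

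## 4 Structure of twisted elliptic genera

### 4.1 Spectral flow symmetry

Let $E^\sharp$ be given by (3.3) with $s\to s+\frac12$ for all hypermultiplets and $\omega\to(-1)^\kappa\omega$. Since $(-1)^\kappa=e(I/4)$, this is the value that (2.2) assigns to the shifted charges when $I_0$ is even. When $I_0$ is odd it is the other $\theta$ angle. So Section 3.2 applies to $E^\sharp$. We claim
$$\boxed{E^\sharp(v)=(-1)^{n-1}\Big(\frac v{q^{1/4}}\Big)^{\kappa}E\Big(\frac{q^{1/2}}v\Big).}\tag{4.1}$$
Thus the flow to the NS-R sector shifts the KK charges of the hypermultiplets by one half, as proposed in [1].

To prove (4.1), note first that (A.2) gives $R_{-\alpha,-k,-l}=-R_{\alpha,k,l}$. By (3.6) and rigidity, $E$ is even in $\epsilon_+$, and so is $E^\sharp$. Next, (3.2) gives
$$R^\sharp_{\alpha,k,l}=(-1)^{n-1}q^{-\kappa/4}e(\kappa z_{\alpha,k,l}/2)\,R_{\alpha,k-1,l}.$$
Hence $E^\sharp(v)$ and $(-1)^{n-1}q^{-\kappa/4}v^{-\kappa}E(q^{1/2}v)$ have the same polar parts, and they coincide. Replacing $v$ by $1/v$ gives (4.1).

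Suppose there is no matter, or every flavor has charges $0$ and $\frac12$. Then $R^\sharp_{\alpha,k,l}=(-1)^{(l+1)I_0}R_{\alpha,k,l}$. Comparing with (3.8), we obtain the symmetry
$$\boxed{E\Big(m_F,\frac{q^{1/2}}v\Big)=(-1)^{n-1}\Big(\frac{q^{1/4}}v\Big)^{h^\vee-n}E(-m_F,v).}\tag{4.2}$$
This is the form found in the examples of [1]. The general formula displayed there has the opposite exponent, apparently by a misprint.

### 4.2 Modularity

*For every twisted theory in the table, $E$ transforms as a Jacobi form of weight zero, with a multiplier, when $\Gamma_1(N)$ acts on $\tau/N$.* Its index is the one predicted in [1]:
$$\mathrm{Ind}=-\kappa\epsilon_+^2-\frac n2m^2+\frac12\sum_{H_\alpha}m_f^2=-\frac n2m^2-\frac{n-3}2z^2-Kz+\frac12\sum_{H_\alpha}\mu_f^2 .\tag{4.3}$$

The group in question consists of the matrices $A\in SL(2,\mathbb Z)$ with $A_{11}\equiv A_{22}\equiv1$ and $A_{12}\equiv0$ modulo $N$. Each $\vartheta_s$ with $Ns\in\mathbb Z$ transforms under $A$ with weight 0, index $\frac12$ and a constant phase.

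Let $F^A$ be the transform of $F$ with index (4.3). By (2.1), this index restricts on $z=-m_\alpha$ to the index of $r_\alpha$. So $F^A$ has the same residue there as $F$, up to a phase that is independent of $\alpha$.

The index of $F\,\vartheta(z)^{n-2}/\vartheta(z-K)$ does not involve $z$. By (3.7), this function has period $\tau$ and is multiplied by $\xi=(-1)^{n-1}\omega^{-1}$ under $z\to z+1$. Moreover $\xi^N=1$:

- for $N=2$, because $I_0$ is even;
- for $N=4$, because $\omega^4=1$;
- for $N=3$, because $\nu=n$.

These periodicities are therefore preserved by $A$, and $F^A$ satisfies (3.7). It is also flavor Weyl invariant. After removing the phase, it solves (3.1) by the residue theorem. Section 3.3 shows that it equals $F$.

The denominators assumed in [1] also follow. By (3.6), the product $E\prod_{\alpha\in\Delta_l^+}\vartheta(2\epsilon_+\pm m_\alpha)$ is holomorphic. Now let $z_0$ be a lattice point and scale $m$ and $z-z_0$ by $t\to0$. Each term of (3.3) is $O(t^{-(2\mathring h-2)})$. So at $m=0$ the poles are removed by $\phi_{-2,1}(2\epsilon_+)^{\mathring h-1}$. We do not discuss growth at the cusps.

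### 4.3 Examples

**$n=2$, $\mathfrak{su}(2r+\delta)^{(2)}$ with $\delta=0,1$.** Let $\pm x_i$ be the weights of $\mathbf F$ evaluated on $m$. Put $\Phi=\vartheta_0\vartheta_{1/2}$ and $\Psi=\vartheta_{1/4}\vartheta_{3/4}$. Then
$$\boxed{E=\frac{(-1)^r}2\vartheta_{1/2}(0)\vartheta_{1/2}(2\epsilon_+)\sum_{l=0,1}\frac{\omega^l\prod_f\Phi(m_f-\frac l2)}{\Psi(\epsilon_++\frac l2)^\delta\prod_{i=1}^r\Phi\big(x_i\pm(\epsilon_++\frac l2)\big)} .}\tag{4.4}$$
By (A.3), the right side is elliptic of level $-2$. It is $W$-invariant, and its poles in $m$ are the images of $z=-2x_1-l$ under $W$ and translations. On that divisor $\vartheta_{1/2}(2\epsilon_+)/\Phi(2x_1)=1/\vartheta(2x_1)$. The residue is therefore
$$-\frac{\omega^l\prod_f\Phi(m_f-\frac l2)}{\vartheta'(0)\,\vartheta(2x_1)\Psi(x_1)^\delta\prod_{j>1}\Phi(x_1\pm x_j)},$$
which agrees with (3.6). Rigidity proves (4.4).

At $m=m_F=0$ only $l=1$ survives. Up to sign, (4.4) then reduces to the two product formulas that were inferred in [1] from the cases $r\le4$.

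**$n=1$, $\mathfrak{su}(3)^{(2)}$.** Here $\kappa=2$ and $\omega=1$. With all fugacities off, the terms $k=0,1$ of (3.3) give
$$E=q^{5/48}\Big[\frac{32v}{(1+v)^2}\big(1+2q^{1/4}+15q^{1/2}\big)-64q^{1/2}+O(q^{3/4})\Big].$$
This reproduces the first three rows of the coefficient table in [1].

## 5 Relation with Schur indices

From now on there is no matter. Then $h^\vee=3n-6$, $\kappa=2n-6$ and $\omega=(-1)^{\mathring h-1}$. Put $\varsigma=(-1)^{n-1}$, and let $\theta$ be the highest root of $\mathring G$. We postpone $\mathfrak{su}(3)^{(2)}$ to the end of Section 5.3.

### 5.1 Fourier expansion

Let $j$ run over the integers congruent to $\mathring h-1$ modulo 2, and let $j_0\in\{0,1\}$ be one of them. For a sequence $b=(b_k)_{k\in\mathbb Z}$ define
$$\mathcal G[b](v)=\frac1{\eta^2}\sum_{k\in\mathbb Z}\sum_{\alpha\in\Delta_l}b_k\,q^{\kappa k^2/4}e\big(\tfrac{\kappa k}2m_\alpha\big)\,r_\alpha\,\frac{X^{j_0}}{1-X^2},\qquad X=vq^{k/2}e(m_\alpha/2).$$
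Summing over $l$ in (3.3) gives $E=\mathcal G[b^E]$ with $b^E_k=\varsigma^k$. The Fourier coefficients are built from
$$C_j=\frac1{\eta^2}\sum_{\alpha\in\Delta_l}r_\alpha\,e(jm_\alpha/2),\qquad C_{-j}=-C_j .$$

Let $D=\prod_{(\beta,s)\in V,\ \beta>0}\vartheta_s(m_\beta)$. It is $W$-anti-invariant and $Q^\vee$-periodic. It also satisfies $D(m+\tau\gamma)=e(-h^\vee\gamma\cdot m-\frac{h^\vee}2\tau\gamma^2)D(m)$. No sign occurs, because $2\rho\cdot\gamma$ is even for the Weyl vector $\rho$ of $G$ and $\gamma\in\Lambda$.

We need a stronger form of rigidity.

**Polynomial rigidity.** *Let $\kappa>0$, and let $f$ be $W$-invariant and $Q^\vee$-periodic, with $Df$ holomorphic. Suppose that $\gamma\mapsto T_\gamma f$ is a polynomial of degree at most $d$ on $\Lambda$. If any $d$ comarks of the (twisted) affine Dynkin diagram sum to less than $h^\vee-\kappa=n$, then $f=0$.*

To see this, expand
$$Df=\sum_\lambda c(\lambda)\,q^{\lambda^2/2\kappa}e(\lambda\cdot m)$$
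over the weight lattice. The operator $T_\gamma$ replaces $c(\lambda)$ by $c(\lambda-\kappa\gamma)$. So $c$ is a polynomial of degree at most $d$ on each coset $\lambda+\kappa\Lambda$. It is also $W$-anti-invariant.

Use $W\ltimes\kappa\Lambda$ to move $\lambda$ into the fundamental alcove of level $\kappa$ [17]. Its Dynkin labels, weighted by the comarks, sum to $\kappa$. So the comarks of the vanishing labels sum to at least $h^\vee-\kappa$, and $\lambda$ lies on at least $d+1$ walls.

The corresponding reflections in $W$ preserve the coset, and the polynomial is odd under each of them. It is therefore divisible by $d+1$ independent linear forms, so it is zero.

The condition on the comarks holds as follows.

| | $\mathfrak{so}(8)$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $\mathfrak{so}(8)^{(2)}$ | $\mathfrak{so}(8)^{(3)}$ | $E_6^{(2)}$ |
|---|---|---|---|---|---|---|---|---|
| $n$ | 4 | 6 | 8 | 12 | 5 | 4 | 4 | 6 |
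| $d$ | 2 | 2 | 2 | 2 | 1 | 1 | 1 | 1 |
| $d$ largest comarks | 2, 1 | 3, 2 | 4, 3 | 6, 5 | 3 | 2 | 3 | 4 |

Let $b_k$ be $\varsigma^k$ times a polynomial in $k$ of degree at most $d$. Then
$$\sum_{k\in\mathbb Z}b_k\,q^{\kappa k^2/4+jk/2}C_{j+\kappa k}=0 .\tag{5.1}$$
Indeed, the left side is $\eta^{-2}\sum_{\alpha,k}\varsigma^kb_kR_{\alpha,k,0}\,e(jz_{\alpha,k,0}/2)$. By (3.5) it satisfies the hypotheses above.

For $F_4$, (5.1) also holds with $b_k=(-1)^k$. Group the long roots by the character $\gamma\mapsto(-1)^{\alpha\cdot\gamma}$ of $Q^\vee$. There are three classes, each consisting of four orthogonal pairs $\pm\alpha$. One class together with the short roots forms a root system $C_4$, whose Weyl group preserves the class.

The contribution of this class, multiplied by $D$, is an anti-invariant theta function of level 4 for $C_4$. Since $4<h^\vee(C_4)=5$, it vanishes by the argument above with $d=0$.

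Now expand $\mathcal G[b]$ in powers of $v$, for real $m$ and $|q|^{1/2}<|v|<1$. Terms with $k\geq0$ produce the powers $j\ge0$, and terms with $k<0$ produce the powers $j<0$. When (5.1) holds, the coefficient of $v^j$ is in both cases
$$\langle b\rangle_j=\sum_{k\ge0}b_k\,q^{\kappa k^2/4+jk/2}C_{j+\kappa k}.\tag{5.2}$$
In particular $E=\sum_jE_jv^j$ with $E_j=\langle b^E\rangle_j$.

Suppose also that, for some $p\geq1$, we have $b_{-p-k}=\pm b_k$ and $b_k=0$ for $-p<k<0$. Substituting $k\to-p-k$ in the negative half of (5.1) gives
$$\langle b\rangle_j=\pm q^{\kappa p^2/4-jp/2}\langle b\rangle_{p\kappa-j}.\tag{5.3}$$

### 5.2 The vacuum characters

The Schur index of $H_G$ is the vacuum character of the simple affine vertex algebra of $G$ at level $-h^\vee/6-1=-n/2$ [18]. For $F_4$ we take this character as the definition. We evaluate it at the nome $\mathsf q=q^{1/2}$ and write
$$\chi_G(m)=\mathsf q^{(h^\vee+1)/12}(1+\dots).$$
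It is an entire function divided by the Weyl–Kac denominator $\widehat R$. So it has at most simple poles, on $m_\beta\in\mathbb Z+\frac\tau2\mathbb Z$. The affine translation $t_{2\gamma}$ acts on it as $T_{\pm\gamma}$. We use three published results.

**(i)** For $G=\mathfrak{so}(8),E_6,E_7,E_8$ there is a root $\alpha_*$ such that
$$\widehat R\,\chi_G=\frac12\sum_{w\in W(G)}\det(w)\sum_{\gamma\in Q^\vee(G)}(\alpha_*\cdot\gamma+1)\,e^{wt_\gamma(\widehat\rho-\frac n2\Lambda_0)} .$$
This was conjectured in [19] and proved in [20]. Hence
$$\gamma\mapsto T_\gamma\chi_G\ \text{ is affine-linear on }\tfrac12Q^\vee(G).\tag{5.4}$$

**(ii)** For $G=\mathfrak{su}(3),F_4$ the level is admissible with denominator 2. The numerator is then anti-invariant under the integral Weyl group [21]. This group contains the reflections in all short affine roots, and in the long affine roots of even mode number. So $\chi_G$ is elliptic of level $-n$, and its only poles are at
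$$m_\alpha\in\mathbb Z+\tau(\tfrac12+\mathbb Z),\qquad\alpha\in\Delta_l .\tag{5.5}$$
For $\mathfrak{su}(3)$ the character is the product
$$\chi_{\mathfrak{su}(3)}=\mathsf q^{1/3}\prod_{i\text{ odd}}(1-\mathsf q^i)^{-2}\prod_{\beta}\big(1-\mathsf q^ie(m_\beta)\big)^{-1},\tag{5.6}$$
where $\beta$ runs over the six roots.

**(iii)** At these levels the minimal quantum Hamiltonian reduction of the vacuum module is the simple minimal W-algebra, with no higher cohomology [22]. That algebra is one-dimensional [23]. The Euler–Poincaré character formula [24] then gives the residue of $\chi_G$ on the hyperplane $\mathcal H=\{m_\theta=-\tau/2\}$. Writing $m=y-\tau\theta/4$ with $y\perp\theta$,
$$\big(1-\mathsf q\,e(m_\theta)\big)\chi_G\Big|_{\mathcal H}=\mathsf q^{\frac{h^\vee+1}{12}}\prod_{i\ge1}(1-\mathsf q^i)^{-2}\prod_{\beta\cdot\theta=1}\big(1-\mathsf q^{i-\frac12}e(\beta\cdot y)\big)^{-1}.\tag{5.7}$$
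In physical terms, (5.7) is the Higgsing residue of [25].

### 5.3 Schur indices from elliptic genera

Put $b^S_k=(-1)^k(2k+1)$ for even $n$, and $b^S_k=1$ for odd $n$. *For the six untwisted theories, and for $\mathfrak{so}(8)^{(2)}$ and $E_6^{(2)}$,*
$$\boxed{\chi_G(m)=\tfrac12\,q^{-\kappa/16}\,\mathcal G[b^S](q^{1/4}),\qquad m\in\mathfrak h .}\tag{5.8}$$
In the twisted cases the left side is the ordinary Schur index, restricted to the invariant Cartan subalgebra.

For odd $n$ the right side is $\frac12q^{-\kappa/16}E(q^{1/4})$. For even $n$, the generating functions satisfy $\sum_{k\ge0} b_k^St^k=\frac{1-t}{1+t}\sum_{k\ge0} b^E_kt^k$. Then (5.2) and (5.3) express (5.8) through the Fourier coefficients of the elliptic genus:
$$\boxed{\chi_G=q^{-\kappa/16}\,{\sum_{j\ge\kappa/2}}'\,q^{j/4}\Big(E_j+2\sum_{k\ge1}(-1)^kq^{\kappa k^2/4+jk/2}E_{j+\kappa k}\Big).}\tag{5.9}$$
The prime means that a term with $j=\kappa/2$ is counted with weight $\frac12$.

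To prove (5.8), let $f$ be the difference of its two sides. It is $W$-invariant and $Q^\vee$-periodic.

**The residue on $\mathcal H$.** At $v=q^{1/4}$ two terms of $\mathcal G[b^S]$ are singular on $\mathcal H$, namely $(\alpha,k)=(\theta,0)$ and $(-\theta,-1)$. Since $r_{-\theta}=-r_\theta$ and $b^S_{-1}=b^S_0=1$, they contribute equally. So $(1-\mathsf qe(m_\theta))\,\mathcal G[b^S]$ restricts to $2r_\theta/\eta^2$.

Pair $\beta$ with $\theta-\beta$ in $V_\theta$, and use
$$\eta^2\vartheta(-\tfrac\tau2)=q^{-1/12}\prod_{i\ge1}(1-\mathsf q^i)^2,\qquad \vartheta_s(\pm x-\tfrac\tau4)=q^{-1/12}\prod_{i\ge1}\big(1-\mathsf q^{i-\frac12}e(\pm x)\big).$$
The second identity holds for both $s=0$ and $s=\frac12$, so the twist drops out.

We find that $r_\theta/\eta^2$ is $q^{(h^\vee-1)/12}$ times the product in (5.7). Since $\frac{h^\vee-1}{12}-\frac\kappa{16}=\frac{h^\vee+1}{24}$, the function $f$ has no pole on $\mathcal H$.

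**Odd $n$.** Both sides of (5.8) are elliptic of level $-n$, with simple poles only on (5.5). These hyperplanes form one orbit under $W$ and translations. So $f$ is holomorphic, and it vanishes by rigidity.

**Even $n$.** By (3.5), $T_\gamma$ acts on $\mathcal G[b^S]$ by replacing $2k+1$ with $2(k-\alpha\cdot\gamma)+1$. This is affine-linear in $\gamma$, and it multiplies the residue on $\mathcal H$ by $1-2\theta\cdot\gamma$.

The same holds for $\chi_G$. By (5.4), the residue of $T_\gamma\chi_G$ on $\mathcal H$ is affine-linear on $\frac12Q^\vee(G)$. It vanishes when $\theta\cdot\gamma=\frac12$, because the Weyl-invariant function $\chi_G$ has no pole on $m_\theta=0$. So it equals $1-2\theta\cdot\gamma$ times the residue of $\chi_G$.

In all cases $\Lambda\subset\frac12Q^\vee(G)$. Hence $T_\gamma f$ is affine-linear on $\Lambda$ and regular on $\mathcal H$. It follows that $f$ has no pole on any hyperplane (5.5). Its remaining poles lie on the zeros of $D$.

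These remaining poles are simple in the untwisted case. In the twisted case, a short root of $\mathring G$ is the restriction of two orthogonal roots $\beta,\beta'$ of $G$, so $\widehat R|_{\mathfrak h}$ has a double zero. We must show that the numerator vanishes there.

Take a point with $m_\beta=m_{\beta'}=0$. The translates of the numerator, evaluated at this point, form an affine-linear function of $\gamma$. This function is odd under both $s_\beta$ and $s_{\beta'}$, so it is zero. Some root of $G$ has product 1 with both $\beta$ and $\beta'$. Therefore the translations reach every point with $m_\beta=m_{\beta'}\in\mathbb Z+\frac\tau2\mathbb Z$, and the numerator vanishes at all of them.

Thus $Df$ is holomorphic. Polynomial rigidity with $d=1$ gives $f=0$, which completes the proof of (5.8).

**$\mathfrak{so}(8)^{(2)}$ and $E_6^{(2)}$.** As an illustration, insert the coefficient tables of [1] into (5.9). After removing the leading power one gets
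$$\begin{aligned}\mathfrak{so}(8)^{(2)}:&\quad1+(21+7)\,\mathsf q+(168+112+50-1)\,\mathsf q^2=1+28\,\mathsf q+329\,\mathsf q^2,\\E_6^{(2)}:&\quad1+(52+26)\,\mathsf q+(1053+1079+378-1)\,\mathsf q^2=1+78\,\mathsf q+2509\,\mathsf q^2.\end{aligned}$$
These are the first terms of the two Schur indices.

**$\mathfrak{su}(3)^{(2)}$.** Put $x=m_\theta/2$. Expanding (3.3) gives
$$E=\frac{r_\theta}{\eta^2}\sum_{j>0\text{ odd}}\big(e(jx)-e(-jx)\big)\frac{v^j+q^{j/2}v^{-j}}{1-q^{j/2}} .$$
At $v=q^{1/4}$ the sum is Jacobi's Fourier series for $\mathrm{sn}$. Its product form gives
$$E(q^{1/4})=2q^{5/48}\prod_{i\ge1}\frac1{(1-q^{i-\frac12})^2\,(1-q^{i-\frac12}e(\pm2x))\,(1-q^{\frac i2-\frac14}e(\pm x))} .$$
Comparing with (5.6), we obtain
$$\boxed{E(q^{1/4})=2q^{-1/16}\chi_{\mathfrak{su}(3)}(m'),\qquad m'_{\alpha_1}=2x,\quad m'_{\alpha_2}=\tfrac\tau4-x .}\tag{5.10}$$

### 5.4 The Del Zotto–Lockhart conjecture

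Let $G$ be one of the six untwisted algebras. Put $h=h^\vee/6$ and $u=v/q^{1/4}$. The conjecture of [9] (see also [4]) asks for a power series $L(v)=L_G(v,m,q)$ in $v$ and $q$ with four properties.

1. Its coefficients are integer combinations of characters of $G$.
2. At $q=0$ it is the one-instanton Hilbert series $\sum_{i\geq0}\mathrm{ch}_{i\theta}\,v^{2i}$.
3. At $v=q^{1/4}$ it is the Schur index $\mathsf q^{-(h^\vee+1)/12}\chi_G$.
4. It generates the elliptic genus through

$$\begin{aligned}E=v^{2h-1}q^{1/6}\sum_{i\ge0}q^{2i}\Big[&u^{4h}L(q^iv)-(-1)^{2h}u^{-4h}L(q^{i+\frac12}/v)\\&+\big(1+(-1)^{2h}\big)q^{h+\frac12}\big(u^2L(q^{i+\frac12}v)-u^{-2}L(q^{i+1}/v)\big)\\&+q^2\big((-1)^{2h}u^{4-4h}L(q^{i+1}v)-u^{4h-4}L(q^{i+\frac32}/v)\big)\Big].\end{aligned}\tag{5.11}$$

Put $b_k^M=(-1)^k(k+1)(k+2)/2$ for even $n$, and $b^M_k=\lfloor k/2\rfloor+1$ for odd $n$. *All four properties hold for*
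$$\boxed{L_G=q^{h-\frac16}\sum_{i,k\ge0}b^M_k\,v^{2i}\,(1-q^{2i+2})\,q^{k(i+1)+\kappa k(k+3)/4}\,C_{h^\vee-1+2i+\kappa k}.}\tag{5.12}$$

**Properties 1 and 2.** The product $Dr_\theta$ runs over the positive roots orthogonal to $\theta$. Up to a power of $q$, the function $D\eta^2C_j$ is thus a $W$-anti-invariant series with integer coefficients. So $q^{h-1/6}C_j$ is a power series in $q$ whose coefficients are virtual characters.

The roots orthogonal to $\theta$ have Weyl vector $\rho-\frac{h^\vee-1}2\theta$. By the Weyl character formula, the constant term for $j=h^\vee-1+2i$ is $\mathrm{ch}_{i\theta}$. All exponents of $q$ in (5.12) are integers, since $\kappa$ is even. This proves the first two properties.

**Property 4.** First let $\kappa>0$, and put $M_j=\langle b^M\rangle_j$. Since $h^\vee-1=\frac32\kappa+2$, the definition (5.12) reads
$$q^{\frac16-h}v^{h^\vee-1}L=\sum_{j\ge h^\vee-1}(1-q^{j-3\kappa/2})M_jv^j .\tag{5.13}$$
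Equivalently,
$$M:=\sum_{j\ge h^\vee-1}M_jv^j=q^{\frac16-h}v^{h^\vee-1}\sum_{i\ge0}q^{2i}L(q^iv).$$

Introduce the operators
$$Uf(v)=v^{-\kappa}q^{-\kappa/4}f(q^{1/2}v),\qquad Sf(v)=v^\kappa q^{-\kappa/4}f(q^{1/2}/v).$$
They satisfy $US=SU^{-1}$, and $(U^kf)_j=q^{\kappa k^2/4+jk/2}f_{j+\kappa k}$.

Let $\Pi(t)=(1-\varsigma t)(1+t)$. Then $\Pi(t)\sum_{k\ge0}b_k^Mt^k=\sum_{k\ge0}\varsigma^kt^k$. So (5.2) gives
$$E=\Pi(U)\sum_jM_jv^j,$$
where the sum is over all $j$ of the allowed parity.

The sequence $b^M$ satisfies (5.1). For even $n$ this is the case $d=2$. For $F_4$ we have $b_k^M=\frac k2+\frac34+\frac14(-1)^k$, and each term was treated in Section 5.1.

Moreover $b^M_{-1}=b^M_{-2}=0$ and $b^M_{-3-k}=-b_k^M$. So (5.3) gives
$$M_j=-q^{9\kappa/4-3j/2}M_{3\kappa-j}.\tag{5.14}$$
In particular $M_{3\kappa/2}=0$, and $\sum_jM_jv^j=M-U^{-2}SM$. Using $\Pi(U)U^{-2}=-\varsigma\,\Pi(U^{-1})$, we arrive at
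$$E=(1+\varsigma S)\big(1+(1-\varsigma)U-\varsigma U^2\big)M .\tag{5.15}$$
Since $\varsigma=-(-1)^{2h}$ and $\kappa=4h-2$, the six terms of (5.15) are the six terms of (5.11).

**Property 3.** We have $\sum_{k\ge0} b^S_kt^k=(1-t^2)\sum_{k\ge0} b_k^Mt^k$. Hence $\langle b^S\rangle_j=M_j-q^{\kappa+j}M_{j+2\kappa}$, and
$$\tfrac12\,\mathcal G[b^S](q^{1/4})=\tfrac12\sum_jq^{j/4}(1-q^{j-3\kappa/2})M_j .$$
By (5.14) the sum converges at both ends, and its summand is invariant under $j\to3\kappa-j$. So the expression equals (5.13) at $v=q^{1/4}$. Property 3 now follows from (5.8).

**The case $\mathfrak{su}(3)$.** Here $\kappa=0$ and $C_0=0$. The geometric series give $E_0=0$, together with $E_j=C_j/(1-q^{j/2})$ and $E_{-j}=q^{j/2}E_j$ for $j>0$. Both (5.13) and $(1-U^2)M$ equal $\sum_{j>0}E_jv^j$. This gives (5.15), and property 3 again follows from (5.8).

## 6 Summary and outlook

We solved the one-string unity blowup equations of the twisted rank-one theories for all tensor coefficients. Spectral flow, the $\Gamma_1(N)$ transformation law and the denominator of the modular ansatz all follow from the residues of the solution.

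The same residue at $2\epsilon_+=\tau/2$ is the Higgsing residue of the 4d theory $H_G$. This explains the relation observed by Del Zotto and Lockhart, and extends it to the three pure theories with an outer automorphism of order two.

Several questions remain open.

- We have no Schur index interpretation for $\mathfrak{so}(8)^{(3)}$. The inclusion $\Lambda\subset\frac12Q^\vee(G)$ used in Section 5.3 fails there.
- The positivity of the coefficients of $L_G$ is not proved. It would follow if $\eta M_j$ were the character of a module for every $j\geq h^\vee-1$.
- Theories with half-hypermultiplets, such as $\mathfrak{so}(12)^{(2)}$ with $n=2$, have no unity equations and are not covered.
- For more strings the genus depends on $\epsilon_1$ and $\epsilon_2$ separately. A residue argument in one variable then no longer suffices.

## A Useful formulas

We define
$$\vartheta(x)=\frac{i\theta_1(x)}\eta=q^{1/12}\big(e(\tfrac x2)-e(-\tfrac x2)\big)\prod_{k\ge1}\big(1-q^ke(\pm x)\big),\qquad\vartheta_s(x)=q^{s^2/2}e(sx)\,\vartheta(x+s\tau).\tag{A.1}$$
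Then $\vartheta'(0)=2\pi i\eta^2$, and
$$\begin{gathered}\vartheta_{s+1}=-\vartheta_s,\qquad\vartheta_s(-x)=-\vartheta_{-s}(x),\qquad\vartheta_s(x+1)=-e(s)\vartheta_s(x),\\ \vartheta_s(x+t\tau)=e\big(-tx-\tfrac{t^2\tau}2\big)\vartheta_{s+t}(x).\end{gathered}\tag{A.2}$$
If $s$ runs over a coset of $\frac1p\mathbb Z/\mathbb Z$ and $pt\in\mathbb Z$, it follows that
$$\prod_s\vartheta_s(x+t\tau)=(-1)^{pt}e\big(-ptx-\tfrac{pt^2\tau}2\big)\prod_s\vartheta_s(x).\tag{A.3}$$

The theta function in the blowup equations is
$$\Theta^{[a]}(x)=\sum_{k\in\mathbb Z}(-1)^{nk}q^{n(k+a)^2/2}e\big((k+a)x\big).$$
It satisfies
$$\Theta^{[a]}(x+n)=e(na)\Theta^{[a]}(x),\qquad \Theta^{[a]}(x+n\tau)=(-1)^ne\big(-x-\tfrac{n\tau}2\big)\Theta^{[a]}(x).$$
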